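\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{dfn}[lem]{Definition}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\dimH}{\dim_{\mathsf H}}
\newcommand{\NS}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Unimodal maps without physical measure]{Hausdorff dimension of the set of unimodal maps without physical measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An interval map is non-statistical if the empirical measures of Lebesgue almost every orbit diverge. In the logistic family $x\mapsto ax(1-x)$, the non-statistical parameters are known to form an uncountable set of measure zero. We prove that this set has positive Hausdorff dimension, in fact at least $1/4$. More generally, the dimension is at least
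\[
\frac{d-1}{d+2}
\]
in every smooth family of S-unimodal maps of critical order $d$ along which the topological entropy is not constant. No transversality is assumed. The proof treats the loss of statistics as a shrinking target problem for the critical orbit, and solves it with regular cylinders in the parameter space.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a continuous map of a compact manifold. The distribution of the orbit of a point $x$ is described by the empirical measures
\begin{equation}\label{emp}
\frac1n\sum_{k=0}^{n-1}\delta_{f^k(x)},\qquad n\ge1.
\end{equation}
By Birkhoff's theorem they converge almost everywhere with respect to each invariant probability measure. This need not tell us anything about Lebesgue typical points. If \eqref{emp} converges to the same limit on a set of positive Lebesgue measure, the limit is called a \emph{physical measure}. At the other extreme, $f$ is \emph{non-statistical} if \eqref{emp} diverges for Lebesgue almost every $x$.

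Takens \cite{Tak} asked how persistent divergence on a set of positive measure can be, and Palis \cite{Pal} conjectured that it is negligible in typical families. Given a family $\{f_t\}_{t\in P}$, one would therefore like to know the measure and the dimension of
\[
\NS=\big\{\,t\in P: f_t\ \text{is non-statistical}\,\big\}.
\]

The model case is the logistic family. Johnson \cite{Jo} found topologically chaotic logistic maps with no absolutely continuous invariant probability measure. Hofbauer and Keller \cite{HK} then proved that $\NS$ is uncountable. Lyubich \cite{Ly} showed that almost every logistic map has either an attracting cycle or an absolutely continuous invariant probability measure, so $\NS$ has measure zero. The same conclusion holds in non-trivial analytic families of S-unimodal maps with a quadratic critical point \cite{ALM}, and for the polynomials $x^d+c$ \cite{BSS}.

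These results leave open whether $\NS$ has positive Hausdorff dimension. Estimates for infinitely renormalizable parameters do not help, since those maps have a physical measure. We answer the question as follows.

\begin{thm}\label{t1}
The set of $a\in[0,4]$ for which $x\mapsto ax(1-x)$ is non-statistical on $[0,1]$ has Hausdorff dimension at least $1/4$. The same bound holds inside every parameter interval on which the topological entropy is not constant.
\end{thm}

The proof uses no special property of polynomials. Let $d\ge2$ be even and let $P$ be a compact interval. An \emph{S-unimodal family of order $d$} is a $C^\infty$ map $(t,x)\mapsto f_t(x)$ from $P\times[-1,1]$ to $[-1,1]$ such that
\begin{itemize}
\item $f_t(-1)=f_t(1)=1$ and $f_t'(1)>1$;
\item $f_t'(x)=x^{d-1}\psi_t(x)$, where $\psi$ is smooth and positive;
\item $f_t$ has negative Schwarzian derivative outside $0$.
\end{itemize}

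\begin{thm}\label{t2}
Let $\{f_t\}_{t\in P}$ be an S-unimodal family of order $d$ whose topological entropy is not constant. Then
\[
\dimH\NS\ge\frac{d-1}{d+2}.
\]
\end{thm}

The hypothesis on the entropy survives small perturbations of the family. Note also that the bound tends to $1$ as $d\to\infty$. We comment on the method and on the scope of these statements.

\begin{rem}
The scheme of the proof comes from the work of Li, Persson, Wang and Wu \cite{LPWW} on the orbit of $1$ under $\beta$-transformations. They single out the regular cylinders of the parameter space, whose lengths are under control. Their Cantor sets alternate long runs of free blocks with a prescribed block. To force a close return, they repeat the whole prefix periodically and then add a short suffix which makes the cylinder regular again. We do the same with the critical orbit.

Two further estimates are needed. In a $\beta$-expansion, the cost of $L$ repetitions of a prefix is exponential in $L$. We make the repetitions near a saddle-node bifurcation, where the cost is polynomial in $L$ (Section~\ref{s3}). We must also show that Lebesgue typical orbits are caught by these repetitions soon enough for their averages to change (Section~\ref{s4}).
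\end{rem}

\begin{rem}
Trapping typical orbits in almost periodic intervals is the idea of \cite{Jo,HK}. Cascades of almost saddle-node bifurcations were used against invariant densities by Bruin \cite{Br}. What is added here is the count of the parameters at which such a mechanism can operate. We know of no published positive lower bound for $\dimH\NS$ in the logistic family. An unpublished manuscript of Avila and Moreira \cite{AM} concerns the dimension of exceptional quadratic parameters. We know it only through citations, and cannot exclude an overlap with Theorem~\ref{t1}.
\end{rem}

\begin{rem}
The exponent arises as follows. There are roughly $H$ parameter intervals of length $1/H$ on which the critical orbit comes back to $0$ with derivative $H$. Each of them produces a trap of size $v=H^{-1/(d-1)}$, which a typical orbit finds in time $1/v$. To hold the orbit for that long, the parameter must be fixed with precision $v^3/H=H^{-(d+2)/(d-1)}$. We prove no upper bound, and the exact value of $\dimH\NS$ is not determined here.
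\end{rem}

For non-statistical behaviour in other classes of systems, see \cite{KS,Tal}. For other dimension results on shrinking targets in parameter spaces, see \cite{AP,PS}.

\section{Preliminary}

We fix an S-unimodal family of order $d$, and drop the index $t$ when no confusion can arise. Write
\[
\xi_k(t)=f_t^k(0),\qquad S_n\varphi=\sum_{k=0}^{n-1}\varphi\circ f^k,
\]
and let $|A|$ be the Lebesgue measure of $A$. The notation $[x,y]$ does not presuppose $x\le y$. A \emph{lap} of $f^k$ is a maximal interval of monotonicity. For $k\ge1$, the endpoints of its image belong to $\{1,\xi_1,\dots,\xi_k\}$.

Suppose that $f^k$ maps an interval diffeomorphically onto an open interval $Y$, with inverse $\Gamma$. Then $|\Gamma'|^{-1/2}$ is concave. This gives the \emph{Koebe principle}
\begin{equation}\label{koebe}
|\Gamma''(y)/\Gamma'(y)|\le 2/\operatorname{dist}(y,\partial Y),
\end{equation}
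and shows that the distortion $\sup|\Gamma'|/\inf|\Gamma'|$ over the middle half of $Y$ is at most $9$.

The next theorem collects results of Singer, Guckenheimer, Misiurewicz, Ma\~n\'e, and Blokh and Lyubich \cite{BL}. Proofs can be found in \cite[Chapters II--V]{MS}.

\begin{thm}\label{classical}
Let $f=f_t$.

{\rm(1)} Every non-repelling cycle attracts the orbit of $0$.

\noindent If all cycles are repelling, then the following also hold.

{\rm(2)} The iterated preimages of $0$ are dense. Hence the maximal length of a lap of $f^k$ tends to $0$.

{\rm(3)} The points whose orbits avoid a given open neighbourhood of $0$ form a uniformly expanding set of measure zero.

{\rm(4)} Every measurable set $A$ with $f^{-1}(A)=A$ has zero or full measure.
\end{thm}

A parameter is \emph{superstable} if $\xi_k=0$ for some $k\ge1$. It is a \emph{Misiurewicz parameter} if $\inf_{k\ge1}|\xi_k|>0$ and all cycles are repelling. The following lemma on nice intervals is of a standard kind.

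\begin{lem}\label{nice}
Let $t_*$ be a Misiurewicz parameter and $\delta>0$. There are a neighbourhood $W$ of $t_*$ in $P$, positive constants $C,\kappa,\eta,m_0$, and a continuous family of open intervals $0\in I_t\subset(-\delta/2,\delta/2)$ such that, for $t\in W$:
\begin{enumerate}
\item[(a)] $f_t(\partial I_t)$ is one point, and the orbit of this point avoids $\overline{I_t}$;
\item[(b)] the entry time $\theta(x)=\inf\{k\ge0:f_t^k(x)\in I_t\}$ satisfies $|\{\theta>k\}|\le Ce^{-\kappa k}$;
\item[(c)] $I_t\setminus[-\eta,\eta]$ has two components, and each contains a zero of $f_t^k$ for some $1\le k<m_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $f=f_{t_*}$. We may assume $\delta\le\inf_{k\ge1}|\xi_k|$. If $f^k(x)=0$ with $k\ge1$, the lap of $f^k$ containing $x$ is mapped over $(-\delta,\delta)$. By Theorem~\ref{classical}(2), there are such laps in every neighbourhood of $0$. Hence some cycle $O$ meets $(-\delta,\delta)$, and its preimages accumulate at $0$. The orbit of $0$ does not meet $O$.

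Let $I$ be the component of the complement of $f^{-k}(O)$ that contains $0$. Its endpoints have the same image. For large $k$ we have $\overline I\subset(-\delta/2,\delta/2)$ and $\overline I\cap O=\emptyset$. The set $f^{-k}(O)$ is forward invariant and neither endpoint of $I$ is periodic, so (a) holds at $t_*$. Property (c) at $t_*$ follows from Theorem~\ref{classical}(2). Both persist for nearby $t$, by the implicit function theorem.

For (b), fix an open interval $I'\ni0$ with $\overline{I'}\subset I$. Let $\Sigma_k(t,y)$ be the sum of $|Df_t^k(x)|^{-1}$ over all $x\in f_t^{-k}(y)$ with $x,\dots,f_t^{k-1}(x)\notin I'$. At $t=t_*$, uniform expansion gives each such $x$ a neighbourhood that $f^k$ maps with bounded distortion onto a neighbourhood of $y$ of fixed size, while avoiding a fixed smaller neighbourhood of $0$ on the way. These neighbourhoods are disjoint, and their total length tends to $0$ by Theorem~\ref{classical}(3). So $\sup_y\Sigma_k(t_*,y)<1/2$ for some $k$. Since $\Sigma_k$ is upper semicontinuous, this remains true for nearby $t$. The points that avoid $I'$ for $ik$ steps then have measure at most $2^{1-i}$.
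\end{proof}

\section{Regular cylinders in parameter space}\label{s3}

In Sections~\ref{s3}--\ref{s5}, $t_0$ is a Misiurewicz parameter which is a limit of superstable parameters, and $0<\eps<1/4$.

\subsection{Two families of words}\label{s31}

Let $\delta_0=\inf_{k\ge1}|\xi_k(t_0)|$, and let $B_t$ be the intervals that Lemma~\ref{nice} provides for $t_0$ and $\delta_0$. We first work at $t=t_0$.

Suppose that $x\in B$ first returns to $B$ at time $r$. The lap of $f^r$ containing $x$ is mapped over $(-\delta_0,\delta_0)$. So $x$ lies in an open interval $J$ that $f^r$ maps diffeomorphically onto $B$. By Lemma~\ref{nice}(a), the sets $f^k(\overline J)$, $0\le k<r$, miss $\partial B$. Therefore
\begin{equation}\label{letter}
\overline J\subset B\setminus\{0\},\qquad f^k(\overline J)\cap\overline B=\emptyset\quad(0<k<r).
\end{equation}
We call $J$ a \emph{letter}, and put $r(J)=r$. The letters have disjoint closures, and by Lemma~\ref{nice}(b) they cover almost all of $B$. In particular $r(J)$ takes infinitely many values.

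For a word $w=J_1\cdots J_k$, let $B_w$ be the interval of points of $B$ whose first $k$ visits to $B$ are in $J_1,\dots,J_k$. Put $r(w)=\sum r(J_i)$. By the Koebe principle, $f^{r(w)}:B_w\to B$ has distortion at most $9$.

\begin{lem}\label{words}
There are a finite set $\mathcal A$ of letters, with a letter on each side of $0$, a number $\lambda>4$, integers $K\ge\lambda^{1-\eps}$, $m$ and $r_1>r_2$, and sets $\mathcal W_1,\mathcal W_2\subset\mathcal A^m$ of $K$ words each, such that
\begin{equation}\label{expand}
r(w)=r_\sigma\quad\text{and}\quad 2<|Df^{r_\sigma}|<\lambda/2\ \text{ on }\overline{B_w}\qquad(w\in\mathcal W_\sigma,\ \sigma=1,2).
\end{equation}
\end{lem}

\begin{proof}
Each letter lies on one side of $0$. So bounded distortion gives $\vartheta<1$ with $|B_w|\le\vartheta^k|B|$ for all words of $k$ letters. Fix $\rho\in(\vartheta^\eps,1)$. Choose $\mathcal A$ of total length at least $(1-(1-\rho)/9)|B|$, with letters on both sides of $0$ and with two letters such that $r(J')>r(J'')$. The intervals $B_w$, $w\in\mathcal A^k$, then have total length at least $\rho^k|B|$.

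Sort these words by $r(w)$ and by the power $\ell$ of $2$ with $\ell\le|B_w|/|B|<2\ell$. There are $O(k^2)$ classes. The class of largest total length has $K$ words, where
\[
K\ell^{1-\eps}\ge \mathrm{const}\cdot k^{-2}(\rho/\vartheta^{\eps})^k\longrightarrow\infty .
\]
Append $J'$ to the words of this class to obtain $\mathcal W_1$, and $J''$ to obtain $\mathcal W_2$. The resulting derivatives are comparable to $1/\ell$, with constants independent of $k$. Take for $\lambda$ a suitable multiple of $1/\ell$, and take $k$ large.
\end{proof}

Let $W_0$ be a small compact interval which is a neighbourhood of $t_0$ in $P$. The letters of $\mathcal A$ and their words have continuations $J_t$ and $B_w(t)$ for $t\in W_0$, which still satisfy \eqref{letter} and \eqref{expand}. We can also fix a compact interval $B^*$ containing all $\overline{J_t}$ in its interior, and a continuous $\varphi:[-1,1]\to[0,1]$ which equals $1$ on $B^*$ and is supported in every $B_t$. Then
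\begin{equation}\label{alpha}
S_{r_\sigma}\varphi=r_\sigma\alpha_\sigma\ \text{ on }B_w(t)\quad(w\in\mathcal W_\sigma),\qquad\text{where }\ \alpha_1=\frac m{r_1}<\alpha_2=\frac m{r_2}.
\end{equation}
From now on, $C$ and $c$ denote positive constants that depend only on the family and on the choices just made.

\subsection{Regular cylinders and their lengths}

Let $(b_1(t),b_2(t))$ be a continuous family of intervals. We say that a continuous function \emph{crosses} it on a compact interval $U$ if the function lies in $(b_1(t),b_2(t))$ in the interior of $U$, equals $b_1$ at one endpoint, and equals $b_2$ at the other. A function which is at most $b_1$ at one parameter and at least $b_2$ at another crosses the family on some interval between them.

\begin{dfn}
A compact interval $U\subset W_0$ is a \emph{regular cylinder of order $N$} if $\xi_1,\dots,\xi_{N-1}$ have no zero in $U$ and $\xi_N$ crosses $B_t$ on $U$. Its \emph{height} is the maximum over $U$ of
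\[
h_N(t)=\sum_{k=1}^N\big|Df_t^{N-k}(\xi_k(t))\big|.
\]
\end{dfn}

The chain rule gives $|\xi_N'|\le Ch_N$. Hence
\begin{equation}\label{length}
|U|\ge c/H\qquad\text{if $U$ is a regular cylinder of height at most $H$.}
\end{equation}
We shall never need an upper bound for $|U|$. This is why transversality plays no role. Note also that
\begin{equation}\label{rec}
h_{N+r}=|Df^r(\xi_N)|\,h_N+\sum_{k=1}^r|Df^{r-k}(\xi_{N+k})|.
\end{equation}

\begin{lem}\label{free}
Regular cylinders exist. Moreover, there is a constant $C_0\ge1$ with the following property. Let $U$ be a regular cylinder of order $N$ and height at most $H$, where $H\ge C_0$, and let $\sigma\in\{1,2\}$. Then $U$ contains $K$ regular cylinders $U_w$, $w\in\mathcal W_\sigma$, with disjoint interiors, of order $N+r_\sigma$ and height at most $\lambda H$, such that $\xi_N(t)\in\overline{B_w(t)}$ on $U_w$.
\end{lem}

\begin{proof}
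Let $N$ be the least positive integer such that $\xi_N$ has a zero in $W_0$. Since $|\xi_N(t_0)|\ge\delta_0$, the function $\xi_N$ crosses a letter $J_t$ on some subinterval. That subinterval is a regular cylinder of order $N+r(J)$.

For the second statement, let $U_w\subset U$ be an interval on which $\xi_N$ crosses $B_w(t)$. It is regular of order $N+r_\sigma$. The interiors are disjoint because the $B_w(t)$ are. By \eqref{expand} and \eqref{rec}, the height is at most $\lambda H/2+C$.
\end{proof}

\subsection{Cylinders with a long periodic prefix}\label{s33}

Until the end of Section~\ref{s4}, fix $\sigma\in\{1,2\}$ and a regular cylinder $U^0$ of order $N$ and height at most $H_0$, where $H_0\ge C_0$. Repeated use of Lemma~\ref{free} with this $\sigma$ gives nested families $\mathcal U_j$ of $K^j$ regular cylinders. Put
\[
n=N+jr_\sigma,\qquad H=\lambda^jH_0,\qquad L=\lfloor H^\gamma\rfloor,\qquad\text{where }\ \gamma=\frac1{d-1}+\eps .
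\]
The members of $\mathcal U_j$ have order $n$ and height at most $H$. We always take $j$ large. The threshold for $j$, and constants written $C'$, may depend on the data just fixed. Terms $o(1)$ refer to $j\to\infty$ and are uniform in $t$.

\begin{pro}\label{periodic}
Every $U\in\mathcal U_j$ contains $L$ regular cylinders $U_M$, $L<M\le2L$, with disjoint interiors and of height at most $HL^4$. On $U_M$, the signs of $\xi_1,\dots,\xi_{Mn}$ form a word of period $n$.
\end{pro}

We first describe $f^n$ near $0$. For $t\in U$, put $D=Df^{n-1}(\xi_1)$, and define the real numbers $v$ and $a$ by
\[
v^{d-1}D\,\psi_t(0)=d,\qquad a=\xi_n/v .
\]
They are continuous on $U$, and $v$ has constant sign. As $2^j/C'\le|D|\le\min\{H,e^{Cn}\}$, we have
\begin{equation}\label{v}
v=o(1),\qquad |v|\ge e^{-Cn},\qquad n^A/|v|=o(L)\quad\text{for every fixed }A.
\end{equation}
Since $\xi_n$ crosses $B_t$ on $U$, the function $a$ crosses $(0,1)$ on some $U'\subset U$.

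Let $t\in U'$. Then $\xi_N\in B_w$, where $w$ is a concatenation of $j$ words of $\mathcal W_\sigma$, and $|B_w|\le2^{1-j}$. The map $f^{N-1}$ is a local diffeomorphism at $\xi_1$, uniformly on the compact set $U^0$. So it maps a small open interval $Y\ni\xi_1$ onto $B_w$, and $f^{n-1}:Y\to B$ is a diffeomorphism. Put
\[
\Omega=f^{-1}(Y),\qquad G=f^n|_\Omega,\qquad \Omega^*=G^{-1}(B^*),\qquad g(y)=G(vy)/v\quad(vy\in\Omega^*).
\]
Both $\Omega$ and $\Omega^*$ are intervals around $0$ of length $o(1)$, and $g(0)=a$.

\begin{lem}\label{central}
There is $\delta>0$, independent of $j$, $U$ and $t\in U'$, such that $(-\delta,\delta)\subset B^*$ and the following hold.
\begin{enumerate}
\item[(i)] $f^k(\Omega)\cap(-\delta,\delta)=\emptyset$ for $0<k<n$.
\item[(ii)] $|S_n\varphi-n\alpha_\sigma|\le N$ on $\Omega$.
\item[(iii)] $\sum_{k=1}^n|Df^{n-k}(f^k(x))|\le CH$ for $x\in\Omega^*$.
\item[(iv)] $g'(y)=d\,y^{d-1}\omega(y)$ with $c\le\omega\le C$. On each fixed bounded interval, $g$ is defined for large $j$ and $\|\omega-1\|_{C^1}=o(1)$.
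\end{enumerate}
\end{lem}

\begin{proof}
For $k<N$, (i) holds because $\Omega$ is small and $\xi_k$ has no zero in $U^0$. For $k\ge N$ it follows from \eqref{letter}. Statement (ii) follows from \eqref{alpha}.

For $1\le k\le n$, the map $f^{n-k}:f^{k-1}(Y)\to B$ is a diffeomorphism. By \eqref{koebe} its distortion over $B^*$ is at most $C$. Comparing $f^k(x)$ with $\xi_k$ gives (iii). It also gives the bounds on
\[
\omega(y)=\frac{Df^{n-1}(f(vy))}{D}\cdot\frac{\psi_t(vy)}{\psi_t(0)} .
\]
Thus $|G(vy)|\le|v|(1+C|y|^d)$ on $\Omega^*$. Since $G(\partial\Omega^*)\subset\partial B^*$, the domain of $g$ exhausts $\mathbb R$. Finally $\omega(0)=1$, and \eqref{koebe} yields $|\omega'/\omega|\le C|v|(1+|g'|)$.
\end{proof}

By (iv) there is $R\ge2$, depending only on the choices of Section~\ref{s31}, such that
\begin{equation}\label{outer}
g(y)\ge|y|^{3/2},\qquad 1\le|g'(y)|\le C\,g(y)/|y|\qquad(|y|\ge R,\ vy\in\Omega^*).
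\end{equation}
The domain of $g$ has length at most $2/|v|$. So, by \eqref{v},
\begin{equation}\label{escape}
\text{a point with $|y|\ge R$ leaves the domain of $g$ within $C\log n$ iterates.}
\end{equation}
We put $R'=R^d+2$, so that $0\le g\le R'$ on $[-R,R]$.

\begin{proof}[Proof of Proposition~\ref{periodic}]
(1) \emph{Choice of the cylinders.} Take a letter $J\in\mathcal A$ on the same side of $0$ as $v$, and write $J_t/v=(b_1,b_2)$. Let $z>0$ be given by $g(z)=b_2$. Since $\Omega$ is small, $z<b_1$. For $y\ge0$ put
\[
\bar g(y)=g(\min\{y,z\}),\qquad y_i=\bar g^{\,i}(0).
\]
The numbers $y_i$ are continuous in $t\in U'$ and non-decreasing in $i$.

If $a=0$, then all $y_i$ vanish. If $a=1$, then $g(y)-y\ge1/(2d)$ on $[0,R]$, because $1+y^d-y\ge1/d$. In this case \eqref{escape} gives $y_i=b_2$ for $i\ge L$. Hence, for $L<M\le2L$, the function $y_M$ crosses $(b_1,b_2)$ on some $U_M\subset U'$. If $y_M>b_1$, then $y_i=b_2$ for all $i>M$. So the $U_M$ have disjoint interiors.

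On $U_M$ we have $y_i\le z$ for $i<M$, first in the interior and then by continuity. Therefore
\[
\xi_{in}=vy_i\ne0\quad(1\le i\le M),\qquad \xi_{in}\in\Omega^*\quad(0\le i<M).
\]
By Lemma~\ref{central}(i), none of $\xi_1,\dots,\xi_{Mn}$ vanishes, and their signs have period $n$. As $\xi_{Mn}$ crosses $J_t$, the interval $U_M$ is a regular cylinder of order $Mn+r(J)$.

(2) \emph{The slow passage.} Fix $t\in U_M$, and let $M'$ be the first index with $y_{M'}\ge R$. Then
\begin{equation}\label{Mprime}
y_{M'}\le R',\qquad M-C\log n\le M'<M .
\end{equation}
The orbit of $0$ passes beyond $R'$, so $g$ has no fixed point in $[0,R']$. Thus
\[
\zeta=\min_{0\le y\le R'}\big(g(y)-y\big)\in(0,1].
\]
In particular $g(1/2)>1/2$, which by Lemma~\ref{central}(iv) gives
\begin{equation}\label{a}
y_1=a\ge1/5 .
\end{equation}
The minimum $\zeta$ is attained at some $y_*\in(0,1)$ with $g'(y_*)=1$. Hence $g(y)-y\le C\zeta$ on $[y_*,y_*+\sqrt\zeta]$. The first $y_i$ beyond $y_*$ is at most $g(y_*)=y_*+\zeta$, and the orbit traverses this interval in at most $M$ steps. So $\sqrt\zeta\le CM\zeta$, that is, $\zeta\ge cL^{-2}$.

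By Lemma~\ref{central}(iv), $g$ is convex on $[1/5,R']$. For $1\le i<M'$ it follows that
\[
\prod_{k=i}^{M'-1}g'(y_k)\le\prod_{k=i}^{M'-1}\frac{y_{k+2}-y_{k+1}}{y_{k+1}-y_k}=\frac{y_{M'+1}-y_{M'}}{y_{i+1}-y_i}\le\frac C\zeta\le CL^2 .
\]

(3) \emph{The height.} For $M'\le i\le M$, \eqref{outer} and \eqref{Mprime} give
\[
\prod_{k=i}^{M-1}g'(y_k)\le C^{M-i}\,\frac{y_M}{y_i}\le\frac{n^C}{|v|}.
\]
By \eqref{rec} and Lemma~\ref{central}(iii), $h_{(i+1)n}\le g'(y_i)h_{in}+CH$ for $1\le i<M$. Consequently
\[
h_{Mn}\le CH\sum_{i=1}^M\prod_{k=i}^{M-1}g'(y_k)\le CHL^3\,\frac{n^C}{|v|}=o(HL^4),
\]
by \eqref{v}. The height of $U_M$ is at most $C\max h_{Mn}+C\le HL^4$.
\end{proof}

\section{Orbits of Lebesgue typical points}\label{s4}

We now show that, for parameters in the cylinders $U_M$ just constructed, many points inherit the average of the periodic prefix.

\begin{pro}\label{typical}
There is $\pi_0>0$, depending only on the family and the choices of Section~\ref{s31}, such that for large $j$ and every $t$ in any of the cylinders $U_M$, the set
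\[
A=\Big\{\,x:\Big|\frac1{nL}S_{nL}\varphi(x)-\alpha_\sigma\Big|\le\frac{\alpha_2-\alpha_1}3\,\Big\}
\]
contains $0$ and satisfies $|A|\ge\pi_0$.
\end{pro}

\subsection{The target}

Consider the compact set $Z=\bigcap_j\bigcup_{U\in\mathcal U_j}U$. For a parameter in $Z$, the points $\xi_k$, $k\ge1$, stay away from $0$, and the derivative along them grows exponentially by \eqref{expand}. So they do not converge to a non-repelling cycle. By Theorem~\ref{classical}(1), $Z$ consists of Misiurewicz parameters.

Apply Lemma~\ref{nice} at each point of $Z$, with the $\delta$ of Lemma~\ref{central}. Finitely many of the resulting neighbourhoods cover $Z$. For large $j$ they cover all of $\mathcal U_j$. Thus every $t\in U_M$ has an interval $I\subset(-\delta/2,\delta/2)$ with properties (a)--(c), and the constants do not depend on $j$ or $t$. We fix such a $t$, and may assume that $n>m_0$ and $\Omega\subset[-\eta,\eta]$.

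Put $I_0=I$ and $I_{i+1}=G^{-1}(I_i)$. Then $\overline{I_1}\subset\Omega^*\subset I_0$, and by induction $\overline{I_{i+1}}\subset I_i$. Let $p$ be the largest index with $I_p\supset[-Rv,Rv]$. By \eqref{escape}, $1\le p\le C\log n$. For $i\le p$, the set $I_{i+1}$ is an open interval around $0$, and $G$ maps its endpoints to one endpoint of $I_i$. Put
\[
V=I_p,\qquad V_0=[0,\xi_n]\subset V .
\]
One of the points $G(\pm Rv)$ lies outside $V$. So one endpoint of $V$ has modulus at most $R'|v|$, and the other endpoint has the same image under $f$. Together with \eqref{a}, this gives
\begin{equation}\label{sizes}
|v|/5\le|V_0|\le|V|\le C|v| .
\end{equation}

\subsection{Renewal times}

\begin{dfn}
An integer $k\ge0$ is a \emph{renewal time} of $x\in[-1,1]$ if
\begin{itemize}
\item $f^k(x)\in I$;
\item $f^l(x)\notin V$ for $0\le l<k$;
\item either $k<n$ or $f^{k-n}(x)\notin I_1$.
\end{itemize}
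\end{dfn}

\begin{lem}\label{renewal}
If $k$ is a renewal time of $x$, then $x$ lies in an open interval $X$ that $f^k$ maps diffeomorphically onto $I$ with distortion at most $9$. Moreover, $k$ is a renewal time of every point of $X$.
\end{lem}

\begin{proof}
We may assume $k\ge1$. For the first statement it suffices to show that the lap of $f^k$ containing $x$ is mapped over $(-\delta,\delta)$.

Suppose not. Then there is $1\le l\le k$ such that $|\xi_l|<\delta$ and $f^l$ is monotone on $[0,x']$, where $x'=f^{k-l}(x)\notin V$. Lemma~\ref{central}(i) gives $l\ge n>m_0$. So $x'\in I$ by property (c), say $x'\in I_i\setminus I_{i+1}$ with $0\le i<p$. Let $b$ be the endpoint of $I_{i+1}$ in $[0,x']$.

The map $G^{i+1}$ sends $0$ into $\Omega\subset[-\eta,\eta]$, because $i+1<M$. It sends $b$ to $\partial I$. By (c) again, $f^{(i+2)n}$ is not monotone on $[0,b]$, so $l<(i+2)n$. Since $|\xi_l|<\delta$, Lemma~\ref{central}(i) now forces $l=qn$ with $1\le q\le i+1$.

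If $q\le i$, then $f^{k-n}(x)=G^{q-1}(x')\in I_1$. If $q=i+1$, then $f^l(0)\in I$ and $f^l(b)\in\partial I$, and monotonicity gives $f^k(x)=f^l(x')\notin I$. Both cases contradict the definition of a renewal time.

For the second statement, let $0\le l<k$. The endpoints of $I_1$ never return to $I$, so $f^l(X)$ contains neither of them. Hence the third condition holds on all of $X$. An endpoint of $V$ returns to $I$ only at the times $n,2n,\dots,(p-1)n$, and it lies in $I_1$ exactly $n$ steps before each of these. By the third condition, $f^l(X)$ cannot contain such a point. Hence the second condition also holds on all of $X$.
\end{proof}

\subsection{The hitting time}

Let $T(x)=\inf\{k\ge0:f^k(x)\in V\}$.

\begin{lem}\label{hit}
We have $\int_{-1}^1T\,dx\le C'n^2/|v|$ and $|\{x:f^{T(x)}(x)\in V_0\}|\ge c$.
\end{lem}

\begin{proof}
Let $E_k$ be the set of points with renewal time $k$. Define a measure on $I$ by
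\[
\nu(F)=\sum_{k\ge0}|E_k\cap f^{-k}(F)| .
\]
By Lemma~\ref{renewal}, it has a density $u$ with $\sup u\le9\inf u$. A point has at most one renewal time at which it is in $V$, so $\nu(V)\le2$. Hence
\begin{equation}\label{green}
\sup u\le18/|V| .
\end{equation}

The entry time $\theta(x)$ into $I$, when finite, is a renewal time of $x$. For $x'\in I_i\setminus I_{i+1}$ with $0\le i<p$, put
\[
\tau(x')=in+1+\theta\big(f^{in+1}(x')\big).
\]
Before time $\tau(x')$, the orbit of $x'$ visits $I$ exactly at the times $0,n,\dots,in$. All these visits are outside $V$, and the last is outside $I_1$. So if $k$ is a renewal time of $x$ and $x'=f^k(x)\notin V$, then $k+\tau(x')$, when finite, is again a renewal time. Adding these increments and integrating, we obtain
\begin{equation}\label{kac}
\int T\,dx\le\int\theta\,dx+\int_{I\setminus V}\tau u\,dx .
\end{equation}

On $I_i\setminus I_{i+1}$ we have $|Df^{in+1}|\ge c|v|^{d-1}\ge e^{-Cn}$, by \eqref{outer} and \eqref{v}. This set consists of two intervals, and $f^{in+1}$ is monotone on each. Property (b) therefore gives
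\[
\int_{I_i\setminus I_{i+1}}\theta\circ f^{in+1}\,dx\le\sum_{k\ge0}\min\{2,\,C'e^{Cn-\kappa k}\}\le C'n .
\]
As $p\le n$, we get $\int_{I\setminus V}\tau\,dx\le C'n^2$. The first estimate now follows from \eqref{sizes}, \eqref{green} and \eqref{kac}.

The right side of \eqref{kac} is finite, so almost every point reaches $V$ at a renewal time. Thus $\nu(V)=2$, and the measure in the second estimate equals $\nu(V_0)\ge2|V_0|/(9|V|)\ge c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{typical}]
Let $x\in V_0$. For $0\le i<L$ we have $G^i(x)\in[\xi_{in},\xi_{(i+1)n}]\subset\Omega$, because $L<M$. So Lemma~\ref{central}(ii) gives $|S_{nL}\varphi(x)-nL\alpha_\sigma|\le NL$. As $0\le\varphi\le1$, every point $x$ that enters $V_0$ within $L$ steps satisfies
\[
\Big|\frac1{nL}S_{nL}\varphi(x)-\alpha_\sigma\Big|\le\frac{N+1}n .
\]
For large $j$ all such points belong to $A$, and $0$ is one of them. By Lemma~\ref{hit}, Markov's inequality and \eqref{v}, their measure is at least
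\[
c-\frac{C'n^2}{|v|L}=c-o(1). \qedhere
\]
\end{proof}

\section{Lower bound near a Misiurewicz parameter}\label{s5}

\begin{thm}\label{local}
Let $t_0$ be a Misiurewicz parameter which is a limit of superstable parameters. Then $\dimH(\NS\cap W)\ge(d-1)/(d+2)$ for every neighbourhood $W$ of $t_0$.
\end{thm}

We take $W_0\subset W$ and construct a compact set $\mathcal F\subset\NS\cap W_0$. Its dimension is then estimated by the mass distribution principle: if $\mathcal F$ carries a probability measure with $\mu(\Delta)\le C|\Delta|^s$ for all short open intervals $\Delta$, then $\dimH\mathcal F\ge s$.

\subsection{Cantor subset}

Let $\mathcal F_0$ consist of one regular cylinder, of height at most $H^{(0)}$, where $H^{(0)}\ge C_0$. Suppose that $\mathcal F_{k-1}$ is a finite family of regular cylinders of height at most $H^{(k-1)}$, with disjoint interiors. Let $\sigma\equiv k\pmod2$. We obtain $\mathcal F_k$ in two steps.

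\emph{Free generations.} Apply Lemma~\ref{free} with this $\sigma$, $j_k$ times in succession, to all members of $\mathcal F_{k-1}$. Put $H=\lambda^{j_k}H^{(k-1)}$. We choose $j_k\ge k$ so large that Propositions~\ref{periodic} and~\ref{typical} apply to every $U^0\in\mathcal F_{k-1}$, and that
\begin{equation}\label{jk}
K^{j_k}\ge H^{1-2\eps}.
\end{equation}

\emph{Periodic generation.} Replace each resulting cylinder by its $L=\lfloor H^\gamma\rfloor$ cylinders $U_M$. These form $\mathcal F_k$, and we put $H^{(k)}=HL^4$.

Finally, let $\mathcal F=\bigcap_k\bigcup_{U\in\mathcal F_k}U$.

\begin{lem}
$\mathcal F\subset\NS$.
\end{lem}

\begin{proof}
Let $t\in\mathcal F$, and consider the completely invariant sets
\[
X_1=\Big\{x:\liminf_{n\to\infty}\frac{S_n\varphi(x)}n\le\frac{2\alpha_1+\alpha_2}3\Big\},\qquad
X_2=\Big\{x:\limsup_{n\to\infty}\frac{S_n\varphi(x)}n\ge\frac{\alpha_1+2\alpha_2}3\Big\}.
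\]
Let $A_k$ be the set given by Proposition~\ref{typical} at stage $k$. The times $nL$ tend to infinity with $k$. So $X_\sigma$ contains every point that lies in $A_k$ for infinitely many $k\equiv\sigma$. Hence $|X_\sigma|\ge\pi_0$ and $0\in X_\sigma$.

In particular, the averages along the orbit of $0$ diverge, so this orbit is not attracted to a cycle. By Theorem~\ref{classical}(1) and (4), both $X_1$ and $X_2$ have full measure. As $\varphi$ is continuous, \eqref{emp} diverges on $X_1\cap X_2$.
\end{proof}

\subsection{Measure supported on $\mathcal F$}

Within each generation, all cylinders have the same number of children. Put equal point masses, of total mass one, at the midpoints of the cylinders of $\mathcal F_k$. Let $\mu$ be a weak limit point of these measures. It is supported on $\mathcal F$.

Suppose that a generation consists of $Q$ cylinders of height at most $H$. By \eqref{length}, an open interval $\Delta$ meets at most $2+CH|\Delta|$ of them. Thus
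\begin{equation}\label{mass}
\mu(\Delta)\le C(1+H|\Delta|)/Q .
\end{equation}

\subsection{Measure of balls}

Put $s=(1-2\eps)/(1+3\gamma)$. Consider a generation with $Q$ cylinders and height bound $H$, followed by one with $bQ$ cylinders and height bound $H'$. We claim that, from $\mathcal F_1$ on,
\begin{equation}\label{claim}
(H'/b)^s\le\lambda Q .
\end{equation}

(1) If the new generation is periodic, then $b=L$ and $H'=HL^4$. By \eqref{jk},
\[
(H'/b)^s\le H^{(1+3\gamma)s}=H^{1-2\eps}\le Q .
\]
This also shows that $bQ\ge H'^{\,s}$. So $Q\ge H^s$ holds for each family $\mathcal F_k$, $k\ge1$.

(2) If the new generation is free, then $b=K\ge\lambda^s$ and $H'=\lambda H$. So the inequality $Q\ge H^s$ is preserved, and it implies \eqref{claim}.

Now let $\Delta$ be a short open interval. Choose consecutive generations with $1/H'\le|\Delta|<1/H$. Applying \eqref{mass} to both, and then \eqref{claim}, we get
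\[
\mu(\Delta)\le\frac CQ\min\Big\{1,\frac{H'|\Delta|}b\Big\}\le\frac CQ\Big(\frac{H'|\Delta|}b\Big)^s\le C\lambda|\Delta|^s .
\]
Hence $\dimH(\NS\cap W)\ge s$. As $\eps\to0$, $s$ tends to $(d-1)/(d+2)$. This proves Theorem~\ref{local}. \qed

\section{Proof of Theorems \ref{t1} and \ref{t2}}

We use the following facts from kneading theory; see \cite{MT} and \cite{BB}.
\begin{itemize}
\item The entropy $h_{\rm top}(f_t)$ is continuous in $t$ and is determined by the signs of $\xi_1,\xi_2,\dots$.
\item If $h_{\rm top}(f_t)=\log\beta>0$, there is a continuous monotone semiconjugacy $\Pi$ from $f_t$ onto the tent map of slope $\pm\beta$, and $\Pi(0)$ is the turning point.
\item The slopes for which the turning point has a finite orbit, but is not periodic, are dense in $(1,2]$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t2}]
Choose such a slope $\beta$ with $\log\beta$ in the range of the entropy. The set $\{t:h_{\rm top}(f_t)=\log\beta\}$ is closed, non-empty and different from $P$. Let $t_0$ be a point of its boundary in $P$. The entropy is not constant on any neighbourhood of $t_0$, so some $\xi_k$ vanishes in each such neighbourhood. Thus $t_0$ is a limit of superstable parameters.

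At $t_0$, the points $\Pi(\xi_k)$, $k\ge1$, form a finite set that does not contain $\Pi(0)$. Hence $\inf_{k\ge1}|\xi_k|>0$. Suppose there were a non-repelling cycle. By Singer's theorem \cite[Chapter II]{MS}, $0$ would lie in a component of its immediate basin, and the closure of this component contains a point of the cycle. The iterates of a non-degenerate interval under the tent map cannot shrink to zero, so $\Pi$ is constant on that component. Then $\Pi(0)$ would be periodic, a contradiction. So $t_0$ is a Misiurewicz parameter, and Theorem~\ref{local} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
The maps $f_t(x)=1-t+tx^2$, $1\le t\le2$, form an S-unimodal family of order $2$. The change of variable $x\mapsto(1-x)/2$ conjugates $f_t$ to the logistic map with $a=2t$. The entropy is $0$ for $a\le2$ and $\log2$ for $a=4$. Apply Theorem~\ref{t2} to this family and to its restrictions to subintervals.
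\end{proof}

\section{Application}

Bruin, Shen and van Strien \cite{BSS} proved that, for each even $d$, almost every real polynomial $x^d+c$ with bounded critical orbit has a physical measure. Theorem~\ref{t2} shows that the dimension of the exceptional set is not bounded away from $1$.

\begin{cor}
Let $\NS_d$ be the set of $c\in[-2^{1/(d-1)},0]$ for which $x^d+c$ is non-statistical on its maximal invariant compact interval. Then $\NS_d$ has measure zero, and $\dimH\NS_d\to1$ as $d\to\infty$ through even integers.
\end{cor}

\begin{proof}
The first statement follows from \cite{BSS}. For $1\le t\le2$, the map $1-t+tx^d$ is linearly conjugate to $x^d+c$ with $c=(1-t)t^{1/(d-1)}$. This change of parameter is a diffeomorphism, and the entropy runs from $0$ to $\log2$.
\end{proof}

In families with several parameters, the non-statistical maps have codimension less than one. So they form a larger set than any smooth bifurcation hypersurface.

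\begin{cor}
Let $\{f_t\}$ satisfy the conditions for an S-unimodal family of order $d$, with $t$ ranging over $[0,1]^k$. If the entropy is not constant, then
\[
\dimH\NS\ge k-\frac3{d+2}.
\]
\end{cor}

\begin{proof}
The entropy takes different values at the ends of some segment parallel to a coordinate axis. By continuity, the same is true for all nearby parallel segments. By Theorem~\ref{t2}, each of them meets $\NS$ in a set of dimension at least $(d-1)/(d+2)$. The slicing inequality \cite[Theorem 7.7]{Mat} gives $\dimH\NS\ge k-1+(d-1)/(d+2)$.
\end{proof}

\end{document}
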